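\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\mf}[1]{{\mathfrak #1}}
\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\bb}[1]{{\mathbb #1}}
\newcommand{\E}{\mathbf E}
\newcommand{\<}{\langle}
\renewcommand{\>}{\rangle}

\begin{document}

\title[Quasi-static correction far from equilibrium]{Sharp entropy bounds and the quasi-static correction for boundary driven exclusion processes far from equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{boundary driven interacting particle systems, quasi-static transformations, relative entropy, nonequilibrium stationary states}

\begin{abstract}
We study a one-dimensional, weakly asymmetric, gradient exclusion process speeded up by $N^2\epsilon^{-1}$, whose external field and reservoir densities change smoothly in time. We bound the relative entropy with respect to local equilibrium uniformly in time, for every initial state and for arbitrarily strong driving. The first order correction to the quasi-static profile is then obtained in the range $1\ll\epsilon^{-1}\ll N^{1/2}$, which is optimal. We also prove that the density fluctuations are Gaussian and compute the limit of the relative entropy, in particular for the nonequilibrium stationary state.
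\end{abstract}

\maketitle

\section{Introduction}

In the thermodynamics of driven diffusive systems developed in \cite{bgjl,mft}, a slow transformation carries a system through a family of nonequilibrium stationary states. To compare the cost of two such transformations one has to know how far the system lags behind these states \cite{clausius}.

At the macroscopic level the lag is easy to find. Let $D$ be the diffusivity, $\chi$ the mobility, $E(t,x)$ the external field, and $\alpha_0(t)$, $\alpha_1(t)$ the densities of the reservoirs. If these data vary on a time scale $\epsilon^{-1}$ times longer than the diffusive one, the density solves
\begin{equation}\label{pde}
\epsilon\,\partial_t\rho+\partial_xJ(\rho)=0,\qquad J(\rho)=-D(\rho)\partial_x\rho+\chi(\rho)E,\qquad \rho(t,a)=\alpha_a(t),\ \ a=0,1 .
\end{equation}
Formally, $\rho=\bar\rho+\epsilon v+O(\epsilon^2)$, where $\bar\rho(t)$ is the stationary profile for the data frozen at time $t$, and
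\begin{equation}\label{v}
\partial_x^2\big(D(\bar\rho)v\big)-\partial_x\big(\chi'(\bar\rho)Ev\big)=\partial_t\bar\rho,\qquad v(t,0)=v(t,1)=0 .
\end{equation}

De Masi and Olla \cite{mo} derived the leading term $\bar\rho$ from particle systems. Chavez and Landim \cite{cl} derived the correction for gradient exclusion processes on $N$ sites, by showing that the relative entropy with respect to local equilibrium is $o(N\epsilon^2)$. Their theorem has three restrictions. It requires $\epsilon^{-1}\ll N^{1/4}$. The initial entropy must be $o(N\epsilon^2)$. Finally, the current must be of order $\epsilon$, so that the profiles $\bar\rho(t)$ are in fact equilibrium profiles.

We remove the three restrictions. For arbitrary smooth data and any initial state, the entropy at time $t>0$ relative to the product measure with profile $\bar\rho+\epsilon v$ is $O(1+N\epsilon^4)$, and the term $N\epsilon^4$ can be reduced at will by expanding the profile further (Theorem \ref{t2}). The correction is therefore observed whenever $\epsilon^{-1}\ll N^{1/2}$. Theorem \ref{t3} shows that both the range and the bound are sharp. Beyond this range the correction is hidden by Gaussian fluctuations, and the entropy converges to an explicit constant, which is in general positive. In expectation, the correction remains visible as long as $\epsilon^{-1}\ll N$.

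Constant data are allowed. Hence the stationary state of any of these models, however far from equilibrium, has Gaussian fluctuations and a convergent relative entropy with respect to local equilibrium. For the symmetric simple exclusion process, this proves the Gaussian entropy correction which Derrida, Lebowitz and Speer \cite{dls} obtained from a formal expansion.

The proof is based on Yau's method \cite{y} and on the idea of Jara and Menezes \cite{jm} of estimating the terms of degree at least two by the Dirichlet form. This leads to an inequality $H'\le C(H+1)$, which is useless on times of order $\epsilon^{-1}$. The logarithmic Sobolev inequality compensates the term $CH$ only if the driving is weak. We show that, for any driving, only finitely many block averages contribute to the uncompensated part, and we add to the entropy a Lyapunov function of these averages. Separating scales in this way is in the spirit of \cite{govw}. The new ingredient is the Lyapunov function (Proposition \ref{lyap}), which combines the $H^{-1}$ energy estimate with the maximum principle.

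The closest earlier entropy bounds are the following. On the torus and on bounded time intervals, Jara and Menezes \cite{jm} obtained $O(1)$ in dimension one for weakly asymmetric simple exclusion. In the same setting, Landim and Sethuraman \cite{ls} treated speed-change gradient models in dimension $d\le3$, with a bound which grows as a power of $N$. Bounds uniform in time were proved, by means of logarithmic Sobolev inequalities, for simple exclusion with equal reservoirs \cite{gjmm1}, for a reaction-diffusion model with a small parameter \cite{gjmm2}, and, in a finer form involving a correlated reference measure, for simple exclusion with close reservoir densities \cite{bd}. The long range correlations which appear in Theorem \ref{t3} go back to Spohn \cite{spohn}. For constant diffusivity, Gaussian fluctuations in the presence of reservoirs were obtained from closed correlation equations or from the Cole--Hopf transformation in \cite{lmo,glm,bgo}. Neither tool is available for general rates.

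\section{Notation and main results}

\subsection{The model}
We use the dynamics of \cite{cl}. Let $\Lambda_N=\{1,\dots,N-1\}$ and $\Sigma_N=\{0,1\}^{\Lambda_N}$. A cylinder function $\Psi:\{0,1\}^{\bb Z}\to\bb R$ is identified with its multilinear polynomial. Its translates are denoted by $\tau_j\Psi$, and $\hat\Psi(\theta)$ is its value when all variables are equal to $\theta$.

Fix a strictly positive cylinder function $c$ which does not depend on $\eta_0,\eta_1$ and which satisfies the gradient condition
\begin{equation}\label{grad}
(\eta_0-\eta_1)\,c=h-\tau_1h
\end{equation}
for some cylinder function $h$. This is equivalent to the condition of \cite{cl}. Put
\[
g=\tfrac12(\eta_0+\eta_1-2\eta_0\eta_1)\,c,\qquad \mf c(\theta)=\theta(1-\theta),\qquad D=\hat c,\qquad \chi=\hat g=\mf c\,D .
\]
Differentiating \eqref{grad} at a constant configuration $\theta$ gives $\partial h/\partial\eta_k=D(\theta)\mathbf 1\{k=0\}$ there. Hence $\hat h'=D$.

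Given $\alpha_0,\alpha_1\in(0,1)$, extend $\eta\in\Sigma_N$ by $\eta_j=\alpha_0$ for $j\le0$ and $\eta_j=\alpha_1$ for $j\ge N$. Cylinder functions are evaluated on this extension. Given a field $E$, let $E_j=E(j/N)$ for $0\le j\le N-2$, $E_{N-1}=E(1)$, and
\[
r_j=(\tau_jc)\,\big[e^{E_j/2N}\eta_j(1-\eta_{j+1})+e^{-E_j/2N}\eta_{j+1}(1-\eta_j)\big],\qquad 0\le j<N .
\]
For $0\le j,k\le N$, the map $\sigma^{j,k}$ exchanges $\eta_j$ and $\eta_k$ if both sites are in $\Lambda_N$. If only one of them is in $\Lambda_N$, it flips that site, and otherwise it is the identity. Write $\nabla^{j,k}F=F\circ\sigma^{j,k}-F$ and $\nabla^j=\nabla^{0,j}$. The generator in the diffusive scale is
\[
\mc LF=N^2\sum_{j=0}^{N-1}r_j\,\nabla^{j,j+1}F .
\]

\subsection{Transformations}
Denote by $\nu^N_\gamma$ the product measure on $\Sigma_N$ with densities $\gamma(j/N)$. For probability measures $\mu$, $\nu$ with $f=d\mu/d\nu$, and for $p>1$, the relative entropy and the R\'enyi divergence are
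\[
H(\mu|\nu)=\int f\log f\,d\nu\;\le\;H_p(\mu|\nu)=\frac1{p-1}\log\int f^p\,d\nu .
\]

Let $\alpha_a(s)$, $E(s,x)$ be continuous on a time interval $[0,S]$, and let $\mu_s$ be the law at time $s$ of the chain with the corresponding generators $\mc L_s$. Fix $M\ge2$ and assume that $|E|,|\partial_xE|\le M$. We say that $\rho\in C^{1,2}([0,S]\times[0,1])$ is \emph{admissible with defect} $\delta\in[0,M]$ if $\rho(s,a)=\alpha_a(s)$ for $a=0,1$ and, for some function $R$,
\[
\tfrac1M\le\rho\le1-\tfrac1M,\qquad|\partial_x\rho|,\,|\partial_x^2\rho|\le M,\qquad\partial_s\rho+\partial_x\big(J(\rho)+R\big)=0,\qquad|R|\le\delta .
\]

\begin{theorem}\label{t1}
There exist $p>1$ and $0<c_0<C_0<\infty$, depending only on $c$ and $M$, such that for every admissible $\rho$ with defect $\delta$, every $N$, every initial law $\mu_0$ and every $s\in[0,S]$,
\begin{align*}
H(\mu_s|\nu^N_{\rho(s)})&\le C_0\big\{1+N\delta^2+e^{-c_0s}H(\mu_0|\nu^N_{\rho(0)})\big\},\\
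H_p(\mu_s|\nu^N_{\rho(s)})&\le C_0\big\{1+N\delta^2+Ne^{-c_0s}\big\}.
\end{align*}
\end{theorem}

Under the hypotheses of \cite[Theorem 3.1]{cl}, the profile considered there is, in diffusive time, admissible with $\delta=0$. The first bound thus contains that theorem and replaces the condition $N\epsilon_N^4\to\infty$ by $N\epsilon_N^2\to\infty$.

\subsection{Quasi-static transformations}
Fix $C^\infty$ functions $\alpha_0,\alpha_1:[0,T]\to(0,1)$ and $E:[0,T]\times[0,1]\to\bb R$. Let $\mu^{N,\epsilon}_t$ be the law at time $t$ of the chain with generators $\epsilon^{-1}\mc L_t$, started from an \emph{arbitrary} law, which may depend on $N$ and $\epsilon$. Let $\bar\rho(t)$ be the profile with boundary values $\alpha_0(t),\alpha_1(t)$ whose current $\bar J(t)=J(\bar\rho(t))$ is constant in space. Let
\[
\rho^{(k)}=\bar\rho+\epsilon v_1+\dots+\epsilon^kv_k,\qquad v_1=v,
\]
be the expansion of \eqref{pde} to order $k\ge0$. These objects are constructed in Lemma \ref{profile}.

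\begin{theorem}\label{t2}
For each $k\ge0$ there exist $p>1$ and positive constants $\epsilon_0,c_0,C_0$ such that for all $N$, $\epsilon\le\epsilon_0$, $t\in[0,T]$ and all initial laws,
\[
H_p\big(\mu^{N,\epsilon}_t\,\big|\,\nu^N_{\rho^{(k)}(t)}\big)\le C_0\big\{1+N\epsilon^{2k+2}+Ne^{-c_0t/\epsilon}\big\}.
\]
\end{theorem}

\begin{corollary}\label{cor}
For every $t\in(0,T]$, cylinder function $\Psi$ and bounded function $G$, there exists $C_0$ such that for all $N$ and $\epsilon\le\epsilon_0$,
\[
\E_{\mu^{N,\epsilon}_t}\Big|\frac1{N}\sum_{j\in\Lambda_N}G(j/N)\Big\{\tau_j\Psi-\hat\Psi\big((\bar\rho+\epsilon v)(t,j/N)\big)\Big\}\Big|\le C_0\big\{N^{-1/2}+\epsilon^2\big\}.
\]
In particular, this expectation is $o(\epsilon_N)$ whenever $1\ll\epsilon_N^{-1}\ll N^{1/2}$.
\end{corollary}

To describe the fluctuations, fix $t$ and omit it from the notation. Let $P_\tau$ be the semigroup of $\mc A=D(\bar\rho)\partial_x^2+\chi'(\bar\rho)E\,\partial_x$ with zero boundary conditions, and set
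\begin{equation}\label{cov}
\mc C(G)=\int_0^1\mf c(\bar\rho)\,G^2dx+\mc B(G),\qquad
\mc B(G)=-\bar J\int_0^\infty\!\!\int_0^1\partial_x\Big[\frac{\chi'(\bar\rho)}{D(\bar\rho)}\Big](P_\tau G)^2\,dx\,d\tau .
\end{equation}
Let $\mc K$ be the symmetric operator on $L^2(0,1)$ with quadratic form $G\mapsto\mc B(G/\sqrt{\mf c(\bar\rho)})$. By Lemma \ref{covlem}, $\mc K$ is of trace class and $I+\mc K$ is positive and invertible. Define
\[
\mc H=\tfrac12\big\{\operatorname{tr}\mc K-\log\det(I+\mc K)\big\}.
\]
This number is strictly positive unless $\bar J=0$ or $(\chi'/D)(\bar\rho)$ is constant in space.

\begin{theorem}\label{t3}
Fix $t\in(0,T]$ and assume that $N\epsilon_N^{2k+2}\to0$ for some $k\ge0$.
\begin{enumerate}
\item[(a)] For every continuous $G$, the law of $N^{-1/2}\sum_jG(j/N)[\eta_j-\rho^{(k)}(t,j/N)]$ under $\mu_t^{N,\epsilon_N}$ converges to the centered Gaussian law of variance $\mc C(G)$.
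\item[(b)] $\lim_{N\to\infty}H\big(\mu^{N,\epsilon_N}_t\,|\,\nu^N_{\rho^{(k)}(t)}\big)=\mc H$.
\end{enumerate}
\end{theorem}

If $\epsilon_N\sqrt N$ is bounded, part (a) with $k=1$ shows that the last assertion of Corollary \ref{cor} fails for $\Psi=\eta_0$ and every continuous $G\neq0$. By part (b), the term $1$ in Theorem \ref{t2} cannot in general be replaced by $o(1)$.

\begin{corollary}\label{ness}
Let $\pi^N$ be the stationary state for fixed $\alpha_0,\alpha_1\in(0,1)$ and a fixed smooth field $E$. Then $\sup_NH_p(\pi^N|\nu^N_{\bar\rho})<\infty$ for some $p>1$, the density fluctuations under $\pi^N$ are asymptotically Gaussian with variance $\mc C$, and $H(\pi^N|\nu^N_{\bar\rho})\to\mc H$.
\end{corollary}

If $c=1$ and $E=0$, then $\mc B(G)=-(\alpha_1-\alpha_0)^2\int G\,(-\partial_x^2)^{-1}G\,dx$. In this case $H(\pi^N|\nu^N_{\bar\rho})$ is the difference of the two Gibbs--Shannon entropies, which is the quantity studied in \cite{dls}.

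\begin{proposition}\label{mean}
For every $t\in(0,T]$ and $G\in C^\infty_c((0,1))$ there exists $C_0$ such that for all $N$ and $\epsilon\le\epsilon_0$,
\[
\Big|\E_{\mu^{N,\epsilon}_t}\Big[\frac1N\sum_{j\in\Lambda_N}G(j/N)\eta_j\Big]-\int_0^1G\,(\bar\rho+\epsilon v)(t)\,dx\Big|\le C_0\big\{N^{-1}+\epsilon^2\big\}.
\]
\end{proposition}

We do not identify the correction to the expectation when $\epsilon=O(1/N)$, where it competes with the finite size corrections of the stationary state.

\section{Proof of the main results}\label{s3}

Fix an admissible profile $\rho$. The constants $C,c_1,c_2,\dots$, and those implicit in $O(\cdot)$, do not depend on $N$, on time, on the initial law, or on the integer $m$ introduced below. We write $C_m$ for a constant which may depend on $m$.

Let $\rho_0=\alpha_0$ and $\rho_N=\alpha_1$. For $j\in\Lambda_N$, let $\rho_j$ be the average of $\rho(s,\cdot)$ over the interval of length $1/N$ centered at $j/N$. Let $\nu=\nu_s$ be the product measure with densities $\rho_j$. As $\rho_j=\rho(s,j/N)+O(N^{-2})$, we have $\log(d\nu/d\nu^N_{\rho(s)})=O(1/N)$, and it is enough to prove all statements for $\nu$. If $\mc J_j$ is the value of $J(\rho)+R$ at $(j+\frac12)/N$, then
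\begin{equation}\label{cur}
\partial_s\rho_j=N(\mc J_{j-1}-\mc J_j),\qquad\mc J_j=N[\hat h(\rho_j)-\hat h(\rho_{j+1})]+E_j\chi(\rho_j)+O(\delta+N^{-1}).
\end{equation}
For $0\le j\le N$ put
\[
\mf c_j=\mf c(\rho_j),\qquad\bar\eta_j=\eta_j-\rho_j,\qquad\omega_j=\bar\eta_j/\mf c_j,\qquad\bar\Psi_j=\tau_j\Psi-\hat\Psi(\rho_j),
\]
so that $\omega_0=\omega_N=0$. For $A\subset\Lambda_N$, let $\omega_A=\prod_{j\in A}\omega_j$.

By \eqref{grad}, the current of $\mc L$ through the bond $(j,j+1)$, $0\le j<N$, equals $N^2(\tau_jh-\tau_{j+1}h)+NE_j\tau_jg+O(1)$. Let $\phi:[0,1]\to\bb R$ vanish at $0$ and $1$, and let $\phi'_j=N[\phi(\frac{j+1}N)-\phi(\frac jN)]$. By \eqref{cur} and summation by parts,
\begin{equation}\label{lin}
\begin{split}
(\partial_s+\mc L)\frac1N\sum_j\phi(j/N)\bar\eta_j={}&\phi'_0\bar h_0-\phi'_{N-1}\bar h_N+\sum_{j=1}^{N-1}(\phi_j'-\phi'_{j-1})\bar h_j\\
&+\frac1N\sum_{j=0}^{N-1}\phi_j'E_j\bar g_j+O\big((\delta+N^{-1})\max_j|\phi'_j|\big).
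\end{split}
\end{equation}

If each $F_j$ depends only on sites at bounded distance from $j$, the bounded differences inequality and the entropy inequality give, for every probability measure $\mu$,
\begin{equation}\label{conc}
\E_\mu\Big[\Big(\sum_j(F_j-\E_\nu F_j)\Big)^2\Big]\le C\,\{1+H(\mu|\nu)\}\sum_j\|F_j\|_\infty^2 .
\end{equation}

Fix a large integer $m$ and assume that $N\ge m^2$. Since $m$ will eventually be a constant, smaller values of $N$ only affect $C_0$. Let $x_i=i/m$ and $e_i(x)=(1-m|x-x_i|)_+$. The block averages are
\[
u_i=\frac mN\sum_{j\in\Lambda_N}e_i(j/N)\,\bar\eta_j\quad(0<i<m),\qquad u_0=u_m=0 .
\]
For vectors indexed by $0,\dots,m$, write
\begin{gather*}
\<u,\phi\>=\frac1m\sum_{0<i<m}u_i\phi_i,\qquad|u|_2^2=\<u,u\>,\qquad|u|_1=\frac1m\sum_{0<i<m}|u_i|,\\
\partial\phi_i=m(\phi_{i+1}-\phi_i),\qquad\Delta\phi_i=m(\partial\phi_i-\partial\phi_{i-1}).
\end{gather*}
If $\phi_0=\phi_m=0$, then $\max_i|\phi_i|\le\max_i|\partial\phi_i|\le|\Delta\phi|_2$. Let $\mc V$ be the function given by Proposition \ref{lyap} for $a_0=\frac12\min_{[0,1]}D$ and $b_0=2M\max_{[-1,2]}|\chi'|$. Let $\phi(u)$ be its gradient, and put $V=N\mc V(u)$. Thus $0\le V\le2N|u|_1^2$.

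For $\psi\ge0$ with $\int\psi^2d\nu=1$, denote by $\E_\psi$ the expectation with respect to $\psi^2\nu$, and let
\[
\mf D(\psi)=N^2\sum_{j=0}^{N-1}\int(\nabla^{j,j+1}\psi)^2d\nu,\qquad\mc Q(\psi)=1+\frac{\mf D(\psi)}m+N\,\E_\psi|u|_1^2 .
\]
Finally, let $W=\mc L^*\mathbf 1-\partial_s\log\nu$, where the adjoint is taken in $L^2(\nu)$.

\begin{proof}[Proof of Theorem \ref{t1}]
Let $f=d\mu_s/d\nu_s$, which is positive for $s>0$. For $K\ge0$ and $0<q\le1$, put $p=1+q$ and
\[
y=e^{qKV},\qquad Z=\int f^py\,d\nu,\qquad\mc F_q=\frac1q\log Z,\qquad\psi^2=\frac{f^py}Z .
\]

\smallskip\noindent{\bf Step 1: Entropy production.}
The forward equation gives
\[
Z'=p\int f\,\mc L(f^qy)\,d\nu-q\int f^py\,\partial_s\log\nu\,d\nu+\int f^p\,\partial_sy\,d\nu .
\]
Fix a bond, write $\nabla$ for its gradient, and mark by $+$ the values after the jump. Then
\[
pf\,\nabla(f^qy)=f^p\nabla y+q\nabla(f^py)-Qy_+,\qquad Q=f^p+qf_+^p-pff_+^q .
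\]
The arithmetic-geometric mean inequality with weights $(1-q)/p$ and $2q/p$ yields $Q\ge q(\nabla f^{p/2})^2$. Moreover,
\[
Z^{-1}y_+(\nabla f^{p/2})^2\ge\tfrac12(\nabla\psi)^2-\psi^2\big(e^{qK\nabla V/2}-1\big)^2 .
\]
The rates of the jumps which change the configuration are bounded above and below. Hence, as long as $qK|\nabla V|\le1$ for all bonds,
\begin{equation}\label{prod}
\mc F_q'\le-c_2\mf D(\psi)+\E_\psi\big[W+K(\partial_s+\mc L)V\big]+CqK^2\,\E_\psi\Big[N^2\sum_j(\nabla^{j,j+1}V)^2\Big].
\end{equation}

\smallskip\noindent{\bf Step 2: Choice of the constants.}
By Lemmas \ref{lW} and \ref{lV} and Young's inequality,
\begin{align*}
\E_\psi W&\le\tfrac14c_2\mf D(\psi)+C_1\{\mc Q(\psi)+N\delta^2\},\\
\E_\psi(\partial_s+\mc L)V&\le-c_3N\,\E_\psi\big[|\Delta\phi|_2^2+|u|_1^2\big]+C_2\{\mf D(\psi)/m+N\delta^2\}+C_m .
\end{align*}
By Lemma \ref{lV}, we also have $|\nabla V|\le C_m$, and the last term of \eqref{prod} is at most $C_mqK^2\{1+N\E_\psi|\Delta\phi|_2^2\}$.

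The constants $c_2,c_3,C_1,C_2$ do not depend on $m$. Set $K=(C_1+1)/c_3$. Next fix $m$ so large that $(C_1+KC_2)/m\le c_2/4$. Finally choose $q_0$ so small that $q_0K|\nabla V|\le1$ and $C_mq_0K\le c_3$. From now on $m$ is a constant. For $q\le q_0$,
\[
\mc F_q'\le-\tfrac12c_2\mf D(\psi)-N\,\E_\psi|u|_1^2+C(1+N\delta^2).
\]

\smallskip\noindent{\bf Step 3: The logarithmic Sobolev inequality.}
Let $\Xi=\log f+KV$, so that $\psi^2=fe^{q\Xi}/Z$. Since $\E_\psi e^{-q\Xi}=1/Z$, Jensen's inequality gives $\mc F_q\le\E_\psi\Xi$. This in turn implies that $\E_\psi\log f\le\E_\psi\log\psi^2$. By Lemma \ref{path},
\[
\mc F_q\le\E_\psi\log\psi^2+K\E_\psi V\le C\{\mf D(\psi)+N\E_\psi|u|_1^2\}.
\]
Thus $\mc F_q'\le-c_0\mc F_q-c_0\mf D(\psi)+C(1+N\delta^2)$, uniformly in $q\le q_0$, and
\begin{equation}\label{gron}
\mc F_q(s)+c_0\int_0^se^{-c_0(s-s')}\mf D(\psi_{s'})\,ds'\le e^{-c_0s}\mc F_q(0)+C(1+N\delta^2).
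\end{equation}
Since $H_p(\mu_s|\nu_s)\le\mc F_q(s)$ and $\mc F_q(0)\le CN$, the choice $q=q_0$ proves the second bound. As $q\to0$, $\psi\to\sqrt f$ and $\mc F_q\to H(\mu_s|\nu_s)+K\E_{\mu_s}V$. By \eqref{conc}, $\E_{\mu_0}V\le C\{1+H(\mu_0|\nu_0)\}$, and the first bound follows.
\end{proof}

We record two by-products. Write $H(s)=H(\mu_s|\nu_s)$ and $\mf D(s)=\mf D(\sqrt{f_s})$. Let $q\to0$ in \eqref{gron}, and also in the integrated form of \eqref{prod} with $K=0$. By the bound on $\E_\psi W$ and by \eqref{conc},
\begin{equation}\label{by}
\int_{s-1}^s\mf D\le C\{1+N\delta^2+Ne^{-c_0s}\},\qquad H(s)-H(s')\le C\int_{s'}^s\{1+H+N\delta^2\}
\end{equation}
for $s\ge1$ and $s'\le s$.

\begin{proof}[Proof of Theorem \ref{t2} and Corollary \ref{cor}]
Put $s=t/\epsilon$. By Lemma \ref{profile}, the profile $\rho^{(k)}(\epsilon s,x)$ is admissible with defect $C\epsilon^{k+1}$, for some $M$ independent of $\epsilon\le\epsilon_0$. The theorem follows from Theorem \ref{t1}. For the corollary take $k=1$, note that $e^{-c_0t/\epsilon}\le C\epsilon^4$ and $\E_\nu\tau_j\Psi=\hat\Psi(\rho_j)+O(1/N)$, and apply \eqref{conc}.
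\end{proof}

The next two proofs start from the same identity. Take $\rho(s)=\rho^{(k)}(\epsilon s)$, fix $G\in C_c^\infty((0,1))$, and let $P_\tau$ be the semigroup associated with the time $t$. Given a terminal time $s_N$, put
\[
\tau=s_N-s,\qquad\phi=P_\tau G,\qquad X_s=\frac1N\sum_j\phi(j/N)\bar\eta_j .
\]
By Lemma \ref{covlem}, $\|\phi\|_{C^3}\le Ce^{-\gamma_1\tau}$. Let $\tilde\Psi_j=\bar\Psi_j-\hat\Psi'(\rho_j)\bar\eta_j$. By \eqref{lin},
\begin{equation}\label{X}
\begin{split}
(\partial_s+\mc L)X_s={}&\phi'(0)\bar h_0-\phi'(1)\bar h_N+\frac1N\sum_{j\in\Lambda_N}\big\{\phi''(\tfrac jN)\tilde h_j+\phi'(\tfrac jN)E_j\tilde g_j+d_j\bar\eta_j\big\}\\
&+O\big(e^{-\gamma_1\tau}(\delta+N^{-1})\big).
\end{split}
\end{equation}
The numbers $d_j$ come from freezing the coefficients of $\mc A$ at time $t$, and they satisfy $|d_j|\le Ce^{-\gamma_1\tau}(|\epsilon s-t|+\epsilon)$.

\begin{proof}[Proof of Theorem \ref{t3}]
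We prove (a) at any sequence of diffusive times $s_N\le T/\epsilon_N$ such that $\epsilon_Ns_N\to t$. We have $N\delta^2\to0$. By Theorem \ref{t1} and \eqref{by}, the quantities $H_p(\mu_s|\nu_s)$ and $\int_{s-1}^s\mf D$ are bounded for $s\ge s_N/2$.

Let $\Phi=\exp(i\sqrt NX_s)$. A jump through the bond $j$ changes $\sqrt NX_s$ by $\pm N^{-3/2}\phi_j'$, and $r_j=2\tau_jg+O(1/N)$. Therefore
\[
(\partial_s+\mc L)\Phi=\Phi\Big\{i\sqrt N(\partial_s+\mc L)X_s-\frac1N\sum_j(\phi'_j)^2\,\tau_jg+O(N^{-1})\Big\}.
\]
Fix $L>0$ and let $s\in[s_N-L,s_N]$. By \eqref{conc}, the second term in braces differs from $-\int\chi(\bar\rho)(\phi')^2dx$ by $o(1)$ in $L^1(\mu_s)$.

To estimate the first term we use \eqref{X} and Lemma \ref{repl}, in which $[\Phi]_\ell\le C\ell N^{-3/2}$. With $U=0$ and $\ell$ bounded, the lemma gives
\begin{equation}\label{bd}
|\E_{\mu_s}\Phi\bar h_0|+|\E_{\mu_s}\Phi\bar h_N|\le CN^{-1}\big(1+\sqrt{\mf D(s)}\big).
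\end{equation}
Now let $\ell=\lfloor N^{3/4}\rfloor$, and let $U$ be the mean of $\bar\eta_k$ over the sites of $\Lambda_N$ within distance $\ell$ of $j$. Then
\[
\tilde\Psi_j=\big[\tau_j\Psi-\hat\Psi(\rho_j+U)\big]-\hat\Psi'(\rho_j)\big[\eta_j-(\rho_j+U)\big]+O(U^2).
\]
Apply Lemma \ref{repl} to the two brackets and \eqref{conc} to $U^2$. This gives
\[
\sqrt N\,|\E_{\mu_s}\Phi\tilde\Psi_j|\le CN^{-1/8}\big(1+\sqrt{\mf D(s)}\big).
\]
The remaining terms of \eqref{X} are $o(N^{-1/2})$ in $L^1(\mu_s)$, again by \eqref{conc}.

Thus $\Theta(s)=\E_{\mu_s}\Phi$ satisfies $\Theta'=-\Theta\int\chi(\bar\rho)(\phi')^2dx$, up to an error which vanishes in $L^1([s_N-L,s_N])$. By \eqref{conc}, $|\Theta(s_N-L)-1|\le Ce^{-\gamma_1L}$. Letting $N\to\infty$ and then $L\to\infty$, we obtain from \eqref{cov2} that $\Theta(s_N)\to e^{-\mc C(G)/2}$. This proves (a) for $G\in C_c^\infty((0,1))$. By \eqref{conc} and approximation in $L^2$, it extends to all piecewise continuous $G$.

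For (b), let $s_N=t/\epsilon_N$ and fix $0<b<1$. By \eqref{by}, there exists $s_N'\in[s_N-b,s_N]$ with $\mf D(s_N')\le C/b$. By Lemma \ref{comp}, $H(s_N')\to\mc H$. By \eqref{by} again, $\limsup H(s_N)\le\mc H+Cb$. Let $b\to0$. The lower bound is the first assertion of Lemma \ref{comp}.
\end{proof}

Corollary \ref{ness} follows by taking constant data, the initial law $\pi^N$, $\epsilon_N=1/N$ and $k=0$.

\begin{proof}[Proof of Proposition \ref{mean}]
Take $k=1$ and $s_N=t/\epsilon$. We may assume that $s_N\ge2$. For $s\ge s_N/2$, both $H(s)$ and $\int_{s-1}^s\mf D$ are at most $C(1+N\epsilon^4)$.

Take the expectation of \eqref{X}. The boundary terms are bounded as in \eqref{bd}, with $\Phi=1$, and the term containing $d_j$ is bounded by \eqref{conc}. Expand the sums containing $\tilde h_j$ and $\tilde g_j$ in the basis $\omega_A$. Up to $O(1/N)$, the part of $\tilde\Psi_j$ of degree at most one is a combination of differences $\bar\eta_{j+k}-\bar\eta_j$ whose coefficients are smooth in $\rho_j$. By summation by parts, these terms contribute $O(e^{-\gamma_1\tau}/N)$ to \eqref{X}. Lemma \ref{quad} applies to the rest, and $\mc Q\le C(1+\mf D+H)$ by \eqref{conc}. Altogether,
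\[
\Big|\frac d{ds}\E_{\mu_s}X_s\Big|\le C(1+\tau)e^{-\gamma_1\tau}\Big\{\epsilon^2+\frac{1+\mf D(s)}N\Big\}.
\]
Integrate over $[s_N/2,s_N]$ and use that $|X_{s_N/2}|\le Ce^{-\gamma_1t/2\epsilon}\le C\epsilon^2$.
\end{proof}

\section{Entropy estimates}

In this section time is fixed, $m$ is large, and $\psi\ge0$ is any function with $\int\psi^2d\nu=1$. We abbreviate $\mf D=\mf D(\psi)$ and $\mc Q=\mc Q(\psi)$. The norms of $L^2(\psi^2\nu)$ and $L^2(\nu)$ are denoted by $\|\cdot\|_\psi$ and $\|\cdot\|_2$. The first lemma is the usual moving particle estimate, cf.\ \cite{kl,gjmm1}.

\begin{lemma}\label{path}
For $0\le j,k\le N$, $\|\nabla^{j,k}\psi\|_2^2\le C|j-k|\,\mf D/N^2$. Moreover,
\[
\E_\psi\log\psi^2\le C\sum_j\|\nabla^j\psi\|_2^2\le C\,\mf D .
\]
\end{lemma}

\begin{proof}
The map $\sigma^{j,k}$ is a product of the maps $\sigma^{i,i+1}$ attached to the bonds between $j$ and $k$. Each bond is used at most twice, and at most one factor is a flip. An exchange modifies $\log\nu$ by $O(1/N)$ and a flip by $O(1)$. Thus every partial product modifies $\nu$ by a bounded factor, and the first bound follows from Schwarz's inequality. It implies the last inequality. The remaining one is the logarithmic Sobolev inequality for products of Bernoulli measures with parameters in $[1/M,1-1/M]$ \cite{dsc}.
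\end{proof}

Let $\xi_{j,k}=\omega_j-\omega_k+(\rho_j-\rho_k)\omega_j\omega_k$ and $\xi_j=\xi_{j,j+1}$. Expanding the right-hand side below shows that, for $j\ne k$,
\begin{equation}\label{xi}
\xi_{j,k}=\frac{\eta_j(1-\eta_k)}{\rho_j(1-\rho_k)}-\frac{\eta_k(1-\eta_j)}{\rho_k(1-\rho_j)} .
\end{equation}

\begin{lemma}\label{ibp}
For every $\Phi:\Sigma_N\to\bb C$ and all $0\le j,k\le N$,
\begin{align}
|\E_\psi\Phi\,\xi_{j,k}|&\le C\big\{\|\Phi\|_\psi\|\nabla^{j,k}\psi\|_2+\|\nabla^{j,k}\Phi\|_\psi\big\},\label{ibp1}\\
|\E_\psi\Phi\,(\bar\eta_j-\bar\eta_k)|&\le C\Big\{\frac{\sqrt{|j-k|\mf D}}N\|\Phi\|_\psi+\|\nabla^{j,k}\Phi\|_\psi+\frac{|j-k|}N\|\nabla^k\Phi\|_\psi\Big\}.\label{ibp2}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{xi}, $\int\xi_{j,k}F\,d\nu$ is the mean of the difference between the values of $F$ at two configurations related by $\sigma^{j,k}$. Its modulus is thus at most $C\int|\nabla^{j,k}F|\,d\nu$. Take $F=\Phi\psi^2$ and use the identity
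\[
\nabla(\Phi\psi^2)=(\Phi_+\psi_++\Phi\psi)\nabla\psi+\psi\psi_+\nabla\Phi .
\]
Schwarz's inequality gives \eqref{ibp1}.

Next, $\bar\eta_j-\bar\eta_k=\mf c_j\xi_{j,k}+\Theta\,\xi_{k,0}$, where $\Theta=\mf c_j-\mf c_k-\mf c_j(\rho_j-\rho_k)\omega_j$. For $j\neq k$, the function $\Theta$ does not depend on $\eta_k$, and it is $O(|j-k|/N)$. Apply \eqref{ibp1} to both terms and use Lemma \ref{path}.
\end{proof}

For $\ell\ge1$ define
\[
[\Phi]_\ell=\max_{|j-k|\le2\ell}\|\nabla^{j,k}\Phi\|_\infty+\frac\ell N\max_k\|\nabla^k\Phi\|_\infty .
\]

\begin{lemma}\label{repl}
Let $\Psi$ be a cylinder function supported in $[-\ell_0,\ell_0]$, and let $\ell\ge\ell_0$ and $0\le j\le N$. Let $\pi$ be a probability vector on $\{0\le k\le N:|k-j|\le\ell\}$. Put $U=\sum_k\pi_k\bar\eta_k$ and $\bar\pi=\max_{k\in\Lambda_N}\pi_k$. Then
\[
\big|\E_\psi\Phi\,\{\tau_j\Psi-\hat\Psi(\rho_j+U)\}\big|\le C\Big(\frac{\sqrt{\ell\,\mf D}}N+\bar\pi+\frac1N\Big)\|\Phi\|_\psi+C[\Phi]_\ell,
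\]
where $C$ depends on $\Psi$ only through $\ell_0$ and $\|\Psi\|_\infty$.
\end{lemma}

\begin{proof}
We may assume that $\Psi=\prod_{i\in A}\eta_i$. Let $j_i$ be the point of $[0,N]$ closest to $j+i$, so that $\eta_{j+i}=\rho_j+\bar\eta_{j_i}+O(1/N)$. Replacing the factors one at a time, we get
\[
\tau_j\Psi-\hat\Psi(\rho_j+U)=\sum_{i\in A}\sum_k\pi_k\,\Theta_i\,(\bar\eta_{j_i}-\bar\eta_k)+O(1/N),
\]
where $\Theta_i$ is a product of factors $\rho_j+U$ and $\rho_j+\bar\eta_{j_{i'}}$, $i'\ne i$. The terms in which $k\in\Lambda_N$ is one of the sites $j_{i'}$ contribute at most $C\bar\pi\|\Phi\|_\psi$. For the other terms, $|\nabla^{j_i,k}\Theta_i|+|\nabla^k\Theta_i|\le C\bar\pi$, and we apply \eqref{ibp2} to $\Phi\Theta_i$.
\end{proof}

Up to an error $O(m/N)$, the block average $u_i$ is of the form $U$, with $\bar\pi\le Cm/N$. For $i=0$ and $i=m$, take for $\pi$ the point mass at $0$ and at $N$. Hence, if $|j/N-x_i|\le2/m$,
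\begin{equation}\label{block}
\big|\E_\psi\Phi\,\{\tau_j\Psi-\hat\Psi(\rho_j+u_i)\}\big|\le C\,\Gamma\,\|\Phi\|_\psi+C\max_k\|\nabla^k\Phi\|_\infty,\qquad\Gamma=\sqrt{\frac{\mf D}{mN}}+\frac mN .
\end{equation}
Note that $N\Gamma^2\le2\mf D/m+2$. We write $i(j)=\lfloor mj/N\rfloor$.

A \emph{local sum of degree at least $n$} is a function $\sum_Aa_A\omega_A$ with $|a_A|\le C$, where $A$ runs over the subsets of $\Lambda_N$ with $|A|\ge n$ and diameter at most $C$. The next lemma is a variant of the main estimate of \cite{jm}, with the block averages in place of the entropy.

\begin{lemma}\label{quad}
If $X$ is a local sum of degree at least two, then $|\E_\psi X|\le C\sqrt{\mf D\,\mc Q}$.
\end{lemma}

\begin{proof}
We first claim that every local sum $S$ of degree at least one satisfies
\begin{equation}\label{S}
\|S\|_\psi^2\le CN\mc Q .
\end{equation}
Indeed, if $j\in A$, then $\omega_A=\tau_j\Psi$ for a cylinder function $\Psi$ such that $|\hat\Psi(\rho_j+u_i)|\le C|u_i|$. Apply \eqref{block} to each term of $S$, with $i=i(j)$ and $\Phi=S$. As $|\nabla^kS|\le C$, we obtain
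\[
\|S\|_\psi^2\le CN\big\{\Gamma\|S\|_\psi+1+\E_\psi\big[|S|\,|u|_1\big]\big\},
\]
which implies \eqref{S}.

Group the terms of $X$ according to $\max A$, and write $X=\sum_{j=1}^{N-1}X_j\,\omega_{j+1}$, where $X_j$ depends only on $\eta_1,\dots,\eta_j$ and $X_{N-1}=0$. Define
\[
\Phi_1=0,\qquad\Phi_{j+1}=\Phi_j\,\{1-(\rho_j-\rho_{j+1})\omega_j\}+X_j .
\]
Then $\Phi_j\xi_j=\Phi_j\omega_j-\Phi_{j+1}\omega_{j+1}+X_j\omega_{j+1}$. Since $\omega_N=0$, it follows that $X=\sum_{j=1}^{N-1}\Phi_j\xi_j$. The function $\Phi_j$ depends only on $\eta_1,\dots,\eta_{j-1}$. By \eqref{ibp1} and Schwarz's inequality,
\[
|\E_\psi X|\le C\sqrt{\mf D/N}\,\max_j\|\Phi_j\|_\psi .
\]
Finally, $S_j=\sum_{i<j}X_i$ is a local sum of degree at least one, and $\|\Phi_j\|_\psi\le\|S_j\|_\psi+(C/N)\sum_{i<j}\|\Phi_i\|_\psi$. By Gronwall's inequality and \eqref{S}, $\|\Phi_j\|_\psi^2\le CN\mc Q$.
\end{proof}

\begin{lemma}\label{lW}
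We have $|\E_\psi W|\le C\sqrt{\mf D\,(\mc Q+N\delta^2)}$.
\end{lemma}

\begin{proof}
By \eqref{xi}, for the boundary bonds as well as for the interior ones,
\[
r_j(\sigma^{j,j+1}\eta)\,\frac{\nu(\sigma^{j,j+1}\eta)}{\nu(\eta)}-r_j(\eta)=\frac{B_j}N\,(\tau_jc)\,\xi_j,
\]
where $B_j=N\{e^{-E_j/2N}\rho_{j+1}(1-\rho_j)-e^{E_j/2N}\rho_j(1-\rho_{j+1})\}$. Up to $O(1/N)$, $B_j$ is the value of $\partial_x\rho-\mf c(\rho)E$ at $j/N$. Therefore, with $\bar c_j=\E_\nu\tau_jc$,
\[
|B_{j+1}-B_j|\le C/N,\qquad|B_j\bar c_j+\mc J_j|\le C(\delta+N^{-1}).
\]
By \eqref{cur}, $\partial_s\log\nu=N\sum_{j=0}^{N-1}\mc J_j(\omega_{j+1}-\omega_j)$. Hence
\[
W=N\sum_jB_j(\tau_jc-\bar c_j)\xi_j+N\sum_j(B_j\bar c_j+\mc J_j)\xi_j-N\sum_j\mc J_j(\rho_j-\rho_{j+1})\omega_j\omega_{j+1}.
\]
Lemma \ref{quad} applies to the third sum. By \eqref{ibp1} with $\Phi=1$, the expectation of the second sum is at most $C(\delta+N^{-1})\sqrt{N\mf D}$ in modulus.

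Denote the first sum by $W_1$, and let $\Pi$ be the orthogonal projection in $L^2(\nu)$ onto the span of $\{\omega_A:|A|\ge2\}$. The functions $\tau_jc-\bar c_j$ and $\xi_j$ are centered and depend on disjoint sets of sites, so $W_1=\Pi W_1$. Moreover, $\xi_j=(\eta_j-\eta_{j+1})/\mf c_j+O(1/N)$, where the error depends only on $\eta_j,\eta_{j+1}$, and $\Pi(\eta_j-\eta_{j+1})=0$. By \eqref{grad} and summation by parts,
\[
W_1=X+N\frac{B_0}{\mf c_0}\,\Pi\tau_0h-N\frac{B_{N-1}}{\mf c_{N-1}}\,\Pi\tau_Nh,
\]
where $X$ is a local sum of degree at least two, to which Lemma \ref{quad} applies.

The function $\Pi\tau_0h$ is a bounded combination of finitely many $\omega_A$, with $A\ne\varnothing$ at bounded distance from $0$. For $k\in A$, write $\omega_A=\omega_{A\setminus\{k\}}\,\xi_{k,0}$. By \eqref{ibp1} and Lemma \ref{path}, $|\E_\psi\omega_A|\le C\sqrt{\mf D}/N$. The right boundary is handled in the same way.
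\end{proof}

\begin{lemma}\label{lV}
Let $\phi=\phi(u)$. For every bond, $|\nabla^{j,j+1}V|\le C_m\{N^{-1}|\Delta\phi|_2+N^{-3}\}$. Moreover,
\[
\E_\psi(\partial_s+\mc L)V\le-c_3N\,\E_\psi\big[|\Delta\phi|_2^2+|u|_1^2\big]+C\{\mf D/m+N\delta^2\}+C_m .
\]
\end{lemma}

\begin{proof}
The functions $e_i$, $0<i<m$, are Lipschitz and vanish at $0$ and $1$. Thus every jump changes $u$ by at most $C_mN^{-2}$. As $\mc V$ has a Lipschitz gradient, $|\nabla V-N\<\phi,\nabla u\>|\le C_mN^{-3}$. This proves the first claim and shows that
\[
(\partial_s+\mc L)V\le N\<\phi,(\partial_s+\mc L)u\>+C_m .
\]
Apply \eqref{lin} to the piecewise linear function $\sum_i\phi_ie_i$. For this function, $\phi_j'=\partial\phi_{i(j)}$ except for at most $m$ values of $j$. Also $\phi'_j-\phi'_{j-1}=m^{-1}\sum_i\vartheta_{ij}\Delta\phi_i$, where $\vartheta_{ij}=(1-|j-Nx_i|)_+$ is a probability vector in $j$. Hence
\begin{align*}
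\<\phi,(\partial_s+\mc L)u\>={}&\partial\phi_0\,\bar h_0-\partial\phi_{m-1}\,\bar h_N+\frac1m\sum_{0<i<m}\Delta\phi_i\sum_j\vartheta_{ij}\bar h_j\\
&+\frac1N\sum_{j=0}^{N-1}\partial\phi_{i(j)}E_j\bar g_j+O\big((\delta+m/N)|\Delta\phi|_2\big).
\end{align*}
We now use \eqref{block}, with $\Phi=\Delta\phi_i$ or $\Phi=\partial\phi_i$, to replace each $\bar\Psi_j$ by $\hat\Psi(\rho_j+u_i)-\hat\Psi(\rho_j)$. A flip changes these functions $\Phi$ by at most $C_m/N$. The total error in expectation is therefore at most $C\Gamma(\E_\psi|\Delta\phi|_2^2)^{1/2}+C_m/N$.

Since $u_0=u_m=0$, the boundary terms and the terms with $i(j)=0$ disappear. What remains is $\<u,a\Delta\phi+b\,\partial\phi\>$, with the random coefficients
\[
a_i=\sum_j\vartheta_{ij}\int_0^1D(\rho_j+\theta u_i)\,d\theta,\qquad b_i=\frac mN\sum_{j:\,i(j)=i}E_j\int_0^1\chi'(\rho_j+\theta u_i)\,d\theta .
\]
The arguments of $D$ and $\chi'$ are within $O(1/m)$ of $[0,1]$. Thus $a_i\ge a_0$ and $|b_i|\le b_0$ for large $m$. Apply Proposition \ref{lyap} to each configuration, and absorb the errors by Young's inequality, using that $N\Gamma^2\le2\mf D/m+2$.
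\end{proof}

The last lemma shows that a bound on the Dirichlet form turns a central limit theorem into convergence of the entropy.

\begin{lemma}\label{comp}
Let $\nu$ be a sequence of product measures as above, with $\max_j|\rho_j-\bar\rho(j/N)|\to0$. Let $f_N$ be densities such that $\int f_N^p\,d\nu\le C$ for some $p>1$. Assume that, for every piecewise continuous $G$, the law of $N^{-1/2}\sum_jG(j/N)\bar\eta_j$ under $f_N\nu$ converges to the centered Gaussian law of variance $\mc C(G)$. Then $\liminf H(f_N\nu|\nu)\ge\mc H$. If in addition $\mf D(\sqrt{f_N})\le C$, then $H(f_N\nu|\nu)\to\mc H$.
\end{lemma}

\begin{proof}
Fix $n\ge1$ and split $\Lambda_N$ into the blocks $I_i=\{j:\lfloor nj/N\rfloor=i\}$, $0\le i<n$. Let $\zeta_j=\bar\eta_j/\sqrt{\mf c_j}$ and $Z_i=|I_i|^{-1/2}\sum_{j\in I_i}\zeta_j$. Under $\nu$, the vector $Z$ converges, with all its moments, to the standard Gaussian measure $\mf g$ on $\bb R^n$. By the hypothesis and \eqref{conc}, under $f_N\nu$ it converges to the centered Gaussian measure $\varphi_n\mf g$ of covariance $I+\mc K_n$. Here $\mc K_n$ is the compression of $\mc K$ to the step functions of mesh $1/n$. Since $\mc K_n\to\mc K$ in trace norm,
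\[
\int\varphi_n\log\varphi_n\,d\mf g=\tfrac12\{\operatorname{tr}\mc K_n-\log\det(I+\mc K_n)\}\;\longrightarrow\;\mc H\qquad(n\to\infty).
\]
Relative entropy decreases under maps and is lower semicontinuous. This proves the first assertion.

Now let $\psi=\sqrt{f_N}$ satisfy $\mf D(\psi)\le C$. Expand $\psi=\sum_Aa(A)\zeta_A$ in the orthonormal basis $\zeta_A=\prod_{j\in A}\zeta_j$. By Lemma \ref{path}, $\sum_A|A|\,a(A)^2\le C$. For distinct $j,k\in\Lambda_N$, the difference between the values of $\psi$ at $(\eta_j,\eta_k)=(1,0)$ and at $(0,1)$ is
\[
\sum_{B\not\ni j,k}\Big\{\frac{a(B\cup j)}{\sqrt{\mf c_j}}-\frac{a(B\cup k)}{\sqrt{\mf c_k}}+\frac{(\rho_j-\rho_k)\,a(B\cup\{j,k\})}{\sqrt{\mf c_j\mf c_k}}\Big\}\zeta_B .
\]
Therefore, by Lemma \ref{path},
\[
\sum_{B\not\ni j,k}\{a(B\cup j)-a(B\cup k)\}^2\le C\|\nabla^{j,k}\psi\|_2^2+C\frac{|j-k|^2}{N^2}\|\nabla^k\psi\|_2^2\le C\frac{|j-k|}{N^2}.
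\]

Consider the graph on the subsets of a given size of a set with $\ell$ points, in which two subsets are adjacent if they differ by one exchange. The spectral gap of its Laplacian is $\ell$ \cite{ds}. Consequently, averaging $a$ over the permutations of one block changes it by at most $C|I_i|^2/N^2\le C/n^2$ in squared $\ell^2$ norm. These averages are commuting orthogonal projections. Averaging over all blocks and discarding the sets with $|A|>n$ thus produces a function $\bar\psi$ with $\|\psi-\bar\psi\|_2^2\le C/n$.

The function $\bar\psi$ is a linear combination, with bounded coefficients, of products over the blocks of elementary symmetric polynomials of degrees $d_i\le n$ in $(\zeta_j)_{j\in I_i}$, each divided by $|I_i|^{d_i/2}$. By Newton's identities, each factor is a fixed polynomial in the power sums $|I_i|^{-d/2}\sum_{j\in I_i}\zeta_j^d$. The first power sum is $Z_i$. In every $L^r(\nu)$, $r<\infty$, the second tends to $1$ and the others tend to $0$. Hence every subsequence has a further subsequence along which, for some polynomial $P$,
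\[
\limsup_N\|f_N-P(Z)^2\|_{L^1(\nu)}\le Cn^{-1/2}.
\]
Testing against bounded continuous functions of $Z$, we deduce that $\|\varphi_n-P^2\|_{L^1(\mf g)}\le Cn^{-1/2}$ and $\|\varphi_n\|_{L^p(\mf g)}\le C$.

For $L>1$, let $F_L(x)=(x\wedge L)\log(x\wedge L)$. This function is bounded and H\"older continuous of exponent $1/2$. Also $\int F_L(P(Z)^2)\,d\nu\to\int F_L(P^2)\,d\mf g$. The two $L^1$ estimates and the two $L^p$ estimates now give
\[
\limsup_N\Big|\int f_N\log f_N\,d\nu-\int\varphi_n\log\varphi_n\,d\mf g\Big|\le C(L)\,n^{-1/4}+CL^{-(p-1)/2}.
\]
Let $n\to\infty$ and then $L\to\infty$.
\end{proof}

\section{The hydrodynamic equation}

We first construct the Lyapunov function. It has to work simultaneously for all the linear equations which may govern the difference of two solutions of a discretized hydrodynamic equation. We use the notation of Section \ref{s3}, and the vectors $u$, $\phi$ vanish at $i=0$ and $i=m$.

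\begin{proposition}\label{lyap}
Given $a_0,b_0>0$, there exist $c_1>0$ and $m_0$ with the following property. For each $m\ge m_0$ there is a function $\mc V$ on $\bb R^{m-1}$, with $0\le\mc V(u)\le2|u|_1^2$, whose gradient $\phi=\phi(u)$ with respect to $\<\cdot,\cdot\>$ is Lipschitz and satisfies
\[
\<u,\,a\Delta\phi+b\,\partial\phi\>\le-c_1\big\{|\Delta\phi|_2^2+|u|_1^2\big\}
\]
for all $u$ and all coefficients $a_i\ge a_0$, $|b_i|\le b_0$.
\end{proposition}

\begin{proof}
Let $\mc M=a\Delta+b\,\partial$, $\beta=2(b_0+1)/a_0$ and $m\ge\beta$. Then the off-diagonal entries of $\mc M$ are nonnegative. Put $w_i=2-e^{\beta(x_i-1)}\in[1,2]$ for $0\le i\le m$. We have $\partial w_i\le-\beta e^{-\beta}$ and $\Delta w_i=m(1-e^{-\beta/m})\,\partial w_i\le(\beta/2)\,\partial w_i$. Hence
\[
(\mc Mw)_i\le\partial w_i\le-\gamma w_i,\qquad\gamma=\beta e^{-\beta}/2,\quad0<i<m .
\]
Let $\|\phi\|_w=\max_i|\phi_i|/w_i$. For a constant $A\ge1$ to be chosen, define
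\[
\mc V(u)=\max_\phi\Big\{\<u,\phi\>-\frac12\<\phi,-\Delta\phi\>-\frac A2\|\phi\|_w^2\Big\}.
\]
Clearly $0\le\mc V(u)\le2|u|_1^2$. Being the Legendre transform of a strongly convex function, $\mc V$ has a Lipschitz gradient, which is the maximizer $\phi$.

If $\phi=0$, then $u=0$ and there is nothing to prove. Otherwise the optimality condition reads
\[
u=-\Delta\phi+A\|\phi\|_w\,z,
\]
where $z$ is a subgradient of $\|\cdot\|_w$ at $\phi$. This means that $m^{-1}\sum_iw_i|z_i|=1$ and that $\phi_i=\|\phi\|_w\,w_i\operatorname{sgn}z_i$ whenever $z_i\ne0$. At such an index $i$, the nonnegative vector $\|\phi\|_w\,w-(\operatorname{sgn}z_i)\phi$ vanishes, so its image under $\mc M$ is nonnegative at $i$. Thus $(\operatorname{sgn}z_i)(\mc M\phi)_i\le-\gamma\|\phi\|_w\,w_i$, and
\[
\<z,\mc M\phi\>\le-\gamma\|\phi\|_w .
\]
On the other hand, $|\partial\phi|_2^2\le\<\phi,-\Delta\phi\>\le2\|\phi\|_w|\Delta\phi|_2$. By Young's inequality,
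\[
\<-\Delta\phi,\mc M\phi\>\le-a_0|\Delta\phi|_2^2+b_0|\Delta\phi|_2\,|\partial\phi|_2\le-\frac{a_0}2|\Delta\phi|_2^2+C_3\|\phi\|_w^2,
\]
where $C_3$ depends only on $a_0$ and $b_0$. The choice $A=(C_3+1)/\gamma$ yields
\[
\<u,\mc M\phi\>\le-\frac{a_0}2|\Delta\phi|_2^2-\|\phi\|_w^2 .
\]
Since $|u|_1\le|\Delta\phi|_2+A\|\phi\|_w$, the proposition follows.
\end{proof}

We turn to the profiles. For a smooth positive weight $\varrho$, the operator $\mc A$ can be written as $\varrho^{-1}\partial_x(\varrho D(\bar\rho)\partial_x)$. With zero boundary conditions, it is thus self-adjoint in $L^2(\varrho\,dx)$, and its eigenvalues $-\gamma_n$ satisfy $\gamma_n\ge n^2/C$. In particular, $\mc A$ is invertible. So is its adjoint $\mc A^*$ in $L^2(dx)$, which is the operator appearing in \eqref{v}.

\begin{lemma}\label{profile}
The stationary profile $\bar\rho$ exists, is unique, takes values in $(0,1)$, and is smooth in $(t,x)$. There exist smooth functions $v_1=v,v_2,\dots$, vanishing at $x=0,1$, such that for each $k\ge0$, uniformly in $(t,x)$,
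\[
\epsilon\,\partial_t\rho^{(k)}+\partial_xJ(\rho^{(k)})=O(\epsilon^{k+1}).
\]
\end{lemma}

\begin{proof}
Extend $D$ and $\chi$ from $[0,1]$ to bounded smooth functions on $\bb R$ with bounded derivatives and $\inf D>0$. For $\bar J\in\bb R$, solve
\[
D(\rho)\partial_x\rho=\chi(\rho)E-\bar J,\qquad\rho(0)=\alpha_0 .
\]
The value $\rho(1)$ has a strictly negative derivative in $\bar J$ and tends to $\mp\infty$ as $\bar J\to\pm\infty$. Exactly one $\bar J$ therefore gives $\rho(1)=\alpha_1$, and it is smooth in $t$ by the implicit function theorem.

If $\bar J=0$, the constants $0$ and $1$ are solutions and cannot be reached. If $\bar J\ne0$, then $\partial_x\rho$ has the sign of $-\bar J$ wherever $\rho\in\{0,1\}$. A solution which reaches one of these levels thus leaves $[0,1]$ and never returns. In both cases $0<\bar\rho<1$.

Insert $\rho^{(k)}$ in \eqref{pde}. For $1\le i\le k$, the coefficient of $\epsilon^i$ is $-\mc A^*v_i$ plus a smooth function determined by $\bar\rho,v_1,\dots,v_{i-1}$. For $i=1$ this function is $\partial_t\bar\rho$. Choose the $v_i$ successively so that these coefficients vanish.
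\end{proof}

A primitive in $x$ of the remainder provides the function $R$ required in the definition of an admissible profile.

\begin{lemma}\label{covlem}
If $G\in C_c^\infty((0,1))$, then $\|P_\tau G\|_{C^3}\le C(G)\,e^{-\gamma_1\tau}$. For $G\in L^2(0,1)$,
\begin{equation}\label{cov2}
\mc C(G)=2\int_0^\infty\!\!\int_0^1\chi(\bar\rho)\,(\partial_xP_\tau G)^2\,dx\,d\tau,
\end{equation}
and this form is equivalent to $\int G^2dx$. The operator $\mc K$ is of trace class, and $\mc H=0$ if and only if $\bar J\,\partial_x[(\chi'/D)(\bar\rho)]\equiv0$.
\end{lemma}

\begin{proof}
A function in $C_c^\infty((0,1))$ belongs to the domain of every power of $\mc A$. The first bound thus follows from the spectral theorem and elliptic regularity.

Let $\phi=P_\tau G$. Since $\mf c(\bar\rho)E-\partial_x\bar\rho=\bar J/D(\bar\rho)$, an integration by parts gives
\[
\frac d{d\tau}\int\mf c(\bar\rho)\phi^2dx=-2\int\chi(\bar\rho)(\partial_x\phi)^2dx-\bar J\int\partial_x\Big[\frac{\chi'(\bar\rho)}{D(\bar\rho)}\Big]\phi^2dx .
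\]
Integrating in $\tau$ proves \eqref{cov2}. The equivalence of the forms follows from the identity $\int\varrho\,G^2dx=2\int_0^\infty\!\int\varrho D(\bar\rho)(\partial_x\phi)^2dx\,d\tau$. It shows that $I+\mc K$ is positive and invertible.

By \eqref{cov}, the trace norm of $\mc K$ is at most $C\int_0^\infty\|P_\tau\|_{\rm HS}^2\,d\tau\le C\sum_n\gamma_n^{-1}<\infty$. Finally, $\mc H=0$ if and only if $\mc B\equiv0$. In that case, differentiating $\mc B(P_\tau G)$ at $\tau=0$ shows that $\bar J\int\partial_x[(\chi'/D)(\bar\rho)]\,G^2dx=0$ for all $G$. The converse is clear.
\end{proof}

\end{document}
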